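\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bze}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

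\title[Cantor spectrum for sawtooth-type operators]{Analytic perturbation theory and Cantor spectrum for multi-dimensional sawtooth-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasiperiodic Schr\"odinger operators on $\ell^2(\Z^d)$ with monotone sawtooth-type potentials and small hopping $\ep$. For every sampling function in this class, we prove that the spectrum is a Cantor set for all but countably many $\ep$. For the linear sawtooth $f(x)=\{x\}$, there are no exceptional values of $\ep$. For Lipschitz sampling functions satisfying an explicit non-degeneracy condition, all gaps are open outside a countable set of $\ep$. For $d\ge 2$, Cantor spectrum in this class was previously known only for Baire generic sampling functions.

The proofs rest on analyticity in $\ep$ of the eigenvalue branches at almost every phase, and on a unique continuation theorem from Bohr sets.
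\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and motivation}
Consider the following family of operators on $\ell^2(\Z^d)$:
\begin{equation}\label{eq_h}
(H(x,\ep)u)(\bn)=\ep(\Delta u)(\bn)+f(x+\bn\cdot\omega)u(\bn),\qquad (\Delta u)(\bn)=\sum_{|\bm-\bn|=1}u(\bm).
\end{equation}
Here $|\cdot|$ is the $\ell^1$-norm on $\Z^d$, $x$ is the phase, and $\ep$ is the coupling. The sampling function $f$ is of {\it sawtooth type}. This means that it is $1$-periodic, bounded, continuous on $[0,1)$, and
\begin{equation}\label{eq_mon}
f(y)-f(x)\ge y-x\quad\text{for}\quad 0\le x\le y<1.
\end{equation}
The model case is the fractional part $f(x)=\{x\}$. We write $\|y\|_\T:=\dist(y,\Z)$ and assume that, for some $\rho,\mu>0$,
\begin{equation}\label{eq_dio}
\|\bn\cdot\omega\|_\T\ge W(\bn)^{-1}\quad\text{for }\bn\ne\bze,\qquad\text{where}\quad W(\bn):=\exp\bigl(\rho|\bn|^{1/(1+\mu)}\bigr).
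\end{equation}
Every Diophantine vector satisfies such a condition. The question addressed in this paper is whether the spectrum of \eqref{eq_h} is a Cantor set.

For $d=1$, the answer is positive. Kachkovskiy, Parnovski, and Shterenberg \cite{KPS2} proved this for Diophantine frequencies and all $\ep>0$. Jitomirskaya and Stoiber \cite{JS} recently covered all irrational frequencies for H\"older continuous $f$. Both proofs rely on cyclicity properties of a single lattice site that are specific to one dimension.

For $d\ge2$, the standard examples with Cantor spectrum are assembled from one-dimensional operators, as in \cite{DFG}. The operators \eqref{eq_h} are not of that kind. For small $\ep$ they are uniformly localized \cite{KPS3} (see also \cite{CSZ}), and their spectra have infinitely many gaps \cite{KPS3}. The strongest result known to us is \cite[Theorem 1.1]{KPS4}: for fixed Diophantine $\omega$ and fixed small $\ep$, all gaps are open for a dense $G_\delta$ set of functions $f$. Its proof modifies $f$ infinitely many times, so it does not decide the question for any prescribed sampling function, including $\{x\}$. Our main result applies to prescribed sampling functions.

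\begin{thm}\label{th_main}
Let $d\ge 1$, let $\omega$ satisfy \eqref{eq_dio}, and let $\ep_0=\ep_0(d,\rho,\mu)>0$ be the localization threshold fixed in Subsection $\ref{sub_setting}$.
\begin{enumerate}
\item For every sawtooth-type $f$, the spectrum of \eqref{eq_h} is a Cantor set for all $\ep\in(0,\ep_0)$ outside an at most countable set.
\item For $f(x)=\{x\}$, the spectrum is a Cantor set for every $\ep\in(0,\ep_0)$.
\end{enumerate}
\end{thm}

Part (1) assumes no modulus of continuity of $f$. One would expect the exceptional set to be empty for every sawtooth-type $f$. We have not been able to prove this for non-linear $f$; Remark \ref{rem_open} explains where linearity is used.

\subsection{Results on monotone quasiperiodic operators}
In the regime of Theorem \ref{th_main}, the eigenvalues of $H(x,\ep)$ are the numbers $E(x+\bk\cdot\omega,\ep)$, $\bk\in\Z^d$, where $E(\cdot,\ep)$ increases on $[0,1)$. The eigenvectors are translates of the values of one function $\psi(\cdot,\ep)$. The {\it gap with label} $\bk\ne\bze$ is the interval skipped by $E(\cdot,\ep)$ at the point $\{\bk\cdot\omega\}$. It is called {\it open} if it is non-empty, and {\it closed} otherwise.

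\vskip 1mm
{\noindent\it $\circ$ Opening all gaps.} Individual gaps can be closed at particular couplings \cite[Examples 4.13 and 4.14]{KPS4}. We show that such couplings are isolated, unless the gap never opens. For $\bk\neq\bze$, let
\begin{equation}\label{eq_ck}
c_\bk:=\sum_{\bk=\bn_0\to\bn_1\to\dots\to\bn_{|\bk|}=\bze}\ \prod_{j=1}^{|\bk|}\frac1{f(\bk\cdot\omega)-f(\bn_j\cdot\omega)},
\end{equation}
where the sum is over the shortest lattice paths from $\bk$ to the origin.

\begin{thm}\label{th_dry}
In the setting of Theorem $\ref{th_main}$, assume that $f$ is Lipschitz continuous on $[0,1)$, and let $\bk\ne\bze$. Then either the gap with label $\bk$ is closed for all $\ep\in(0,\ep_0)$, or the couplings at which it is closed have no accumulation point in $[0,\ep_0)$. The second alternative holds whenever $c_\bk\ne0$.

In particular, if $c_\bk\neq 0$ for all $\bk\ne\bze$, then all gaps are open for all but countably many $\ep\in(0,\ep_0)$. This applies to $f(x)=\{x\}$ whenever $\omega_1,\dots,\omega_d$ are algebraically independent over $\Q$.
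\end{thm}

The generic statement of \cite{KPS4}, in the uniform topology, is a consequence of Theorem \ref{th_dry}; see Remark \ref{rem_generic}.

\vskip 1mm
{\noindent\it $\circ$ Analyticity in $\ep$.} The branches $E$ and $\psi$ are infinitely smooth in $\ep$ by \cite{KPS4}, and \cite[Remark 4.8]{KPS4} leaves open whether they are analytic. We prove analyticity at almost every phase. A function on $[0,\ep_0)$ will be called {\it analytic} if it extends holomorphically to a complex neighborhood of each point, including $0$.

\begin{thm}\label{th_analytic}
In the setting of Theorem $\ref{th_main}$, let $f$ be any sawtooth-type function. For almost every $a\in(0,1)$, the functions $E(a,\cdot)$ and $\psi(a,\cdot)$ are analytic on $[0,\ep_0)$. For the same $a$ and every $x$, the operator-valued function
\[
\ep\mapsto |H(x,\ep)-E(a,\ep)|
\]
is analytic on $[0,\ep_0)$ in the operator norm.
\end{thm}

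Thus the Rayleigh--Schr\"odinger series has a positive radius of convergence at almost every phase. For a class of Maryland-type potentials, convergence was proved in \cite{KPS1}.

\vskip 1mm
{\noindent\it $\circ$ Unique continuation.} For $f(x)=\{x\}$, we prove that a solution of the eigenvalue equation is zero if it vanishes at all sites whose phases lie in a short arc adjacent to the discontinuity (Proposition \ref{prop_uc}). This is the main step in Theorem \ref{th_main}(2). It holds for all $\ep\ne0$ and all rationally independent frequencies.

\subsection{Analytic perturbation theory}
The spectrum of \eqref{eq_h} is dense pure point, so classical perturbation theory is not available. Our substitute is an exact factorization. If $u$ is an eigenvector at the phase $a$ with eigenvalue $z$, and $U_u$ is the operator of convolution with $u$, then
\[
(H(x,\ep)-z)U_u=M_uD.
\]
Here $D$ is a fixed real diagonal matrix that contains all the small denominators, and $M_u$ is boundedly invertible. The identity remains valid for complex $\ep$. It yields both a Newton iteration for $u$ and a resolvent bound on the vertical line through $z$.

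Several ideas come from earlier work. Seeking the Newton correction as a product with the approximate solution is a standard device in KAM theory; see, for example, \cite{LM}. KAM constructions of localized eigenfunctions go back to \cite{BLS,Craig,Poschel}. For one-dimensional operators with analytic potentials, Puig and Sim\'o \cite{PS} used an analytic counterterm to prove analyticity of gap edges and to open gaps; see also \cite{DL}. The proof of Theorem \ref{th_dry} follows the same philosophy. The description of gaps by zeros of eigenfunctions, and the observation that labels on the coordinate axes open for small $\ep$, are due to \cite{KPS4}. We include short proofs of these two facts, so that the only specialized result used without proof is the localization theorem of \cite{KPS3}.

\subsection{Structure of the paper}
Section 2 recalls the localization theorem and the gap labeling. Section 3 develops the perturbation theory and proves Theorem \ref{th_analytic}. In Section 4, we deduce Theorem \ref{th_main}(1) and Theorem \ref{th_dry}. Section 5, which is independent of Sections 3 and 4, proves Theorem \ref{th_main}(2).

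\section{Localization and gap labeling}

\subsection{The setting}\label{sub_setting}
Let $\{e_\bn\}$ be the standard basis of $\ell^2(\Z^d)$, and let $P_\bn$ be the orthogonal projection onto $e_\bn$. A norm without a subscript is the $\ell^2$-norm or the corresponding operator norm. The next statement is \cite[Theorem 1.1 and Corollary 1.2]{KPS3} with $\alpha=1$ and $\delta=1/2$.

\begin{prop}\label{prop_kps}
There is $\ep_0=\ep_0(d,\rho,\mu)>0$ with the following property. Let $0<\ep<\ep_0$, and assume \eqref{eq_mon} and \eqref{eq_dio}. Then there exist a $1$-periodic function $E(\cdot,\ep)$ satisfying \eqref{eq_mon} and a $1$-periodic family of unit vectors $\psi(x,\ep)$ such that, for all $x$,
\begin{gather*}
H(x,\ep)\psi(x,\ep)=E(x,\ep)\psi(x,\ep),\\
|\psi(x,\ep;\bze)-1|\le\ep^{1/2},\qquad |\psi(x,\ep;\bn)|\le\ep^{|\bn|/2}\quad(\bn\ne\bze).
\end{gather*}
The vectors $\psi_\bk(x,\ep):=\psi(x+\bk\cdot\omega,\ep;\,\cdot-\bk)$, $\bk\in\Z^d$, form an orthonormal basis of eigenvectors of $H(x,\ep)$, with eigenvalues $E(x+\bk\cdot\omega,\ep)$.
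\end{prop}

Since $E$ satisfies \eqref{eq_mon}, we have
\begin{equation}\label{eq_sep}
|E(y,\ep)-E(x,\ep)|\ge\|y-x\|_\T.
\end{equation}
In particular, all eigenvalues are simple, and we may take $\psi$ real with $\psi(x,\ep;\bze)>0$. For $\ep=0$, we put $E=f$ and $\psi=e_\bze$. Once and for all, we decrease $\ep_0$ so that
\begin{equation}\label{eq_small}
\ep_0^{1/2}+\sum_{\bn\ne\bze}e^{4|\bn|}\ep_0^{|\bn|/2}\le\frac1{10}.
\end{equation}

\begin{lem}\label{lem_id}
Let $0\le\ep<\ep_0$.
\begin{enumerate}
\item An eigenvector $u$ of $H(x,\ep)$ with $\|u-e_\bze\|\le1/2$ is a multiple of $\psi(x,\ep)$.
\item Suppose that a sequence of operators of the form \eqref{eq_h}, with couplings in $[0,\ep_0)$ and sawtooth-type sampling functions, converges entrywise to $H(x,\ep)$. Then the corresponding values of $E$ converge to $E(x,\ep)$. The vectors $\psi$ converge to $\psi(x,\ep)$ in the norm $\sum_\bn e^{4|\bn|}|u(\bn)|$.
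\end{enumerate}
\end{lem}
\begin{proof}
In (1), $u$ is not orthogonal to $\psi(x,\ep)$, and the eigenvalues are simple. In (2), any subsequence of the vectors $\psi$ has a further subsequence that converges pointwise. By \eqref{eq_small} and dominated convergence, it converges in the stated norm. The eigenvalue equation at the origin shows that the eigenvalues converge along it. The limit is a real unit eigenvector of $H(x,\ep)$ within distance $1/10$ of $e_\bze$, so it equals $\psi(x,\ep)$ by (1).
\end{proof}

\subsection{Gap labeling and zeros of eigenfunctions}
For $\bk\in\Z^d$, put
\[
g_\bk(\ep):=\psi_\bk(0,\ep;\bze)=\psi(\bk\cdot\omega,\ep;-\bk).
\]
By Lemma \ref{lem_id}, $g_\bk$ is continuous on $[0,\ep_0)$. The following lemma is essentially contained in \cite[Theorem 4.9]{KPS4}.

\begin{lem}\label{lem_gap}
The function $E(\cdot,\ep)$ is right-continuous, and it is continuous outside $\Z^d\cdot\omega+\Z$. For $\bk\ne\bze$, it has a jump at $\{\bk\cdot\omega\}$ if and only if $g_\bk(\ep)\ne0$.
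\end{lem}
\begin{proof}
The first sentence follows from Lemma \ref{lem_id}(2). Let $a=\{\bk\cdot\omega\}$, and omit $\ep$ from the notation. As $x\uparrow a$, the operator $H(x)$ converges entrywise to $H(a)+hP_{-\bk}$, where $h=f(1-0)-f(0)>0$. A limit point $\psi^-$ of $\psi(x)$ is an eigenvector of this operator with eigenvalue $E(a-0)$. Therefore
\[
\bigl(E(a-0)-E(a)\bigr)\langle\psi^-,\psi(a)\rangle=h\,\psi^-(-\bk)\,g_\bk,\qquad \langle\psi^-,\psi(a)\rangle\ne0.
\]
If $g_\bk=0$, there is no jump. If there is no jump, then $g_\bk=0$ or $\psi^-(-\bk)=0$. In the latter case, $\psi^-$ is an eigenvector of $H(a)$. Hence $\psi^-=\psi(a)$, and again $g_\bk=0$.
\end{proof}

By right-continuity, the spectrum of $H(x,\ep)$ is the closure of the range of $E(\cdot,\ep)$ for every $x$, and it has no isolated points. It is nowhere dense if and only if the jumps of $E(\cdot,\ep)$ are dense. We conclude that
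\begin{equation}\label{eq_crit}
\sigma(H(x,\ep))\text{ is a Cantor set}\iff\bigl\{\{\bk\cdot\omega\}\colon g_\bk(\ep)\ne0\bigr\}\text{ is dense in }[0,1].
\end{equation}

\subsection{Small coupling}
Claims (1) and (2) below go back to \cite[Subsection 4.4]{KPS4}.

\begin{lem}\label{lem_lead}
Let $\bk\neq\bze$.
\begin{enumerate}
\item $g_\bk(\ep)=(c_\bk+o(1))\ep^{|\bk|}$ as $\ep\downarrow0$.
\item If $\bk$ has only one non-zero component, then $c_\bk\ne0$.
\item If $f(x)=\{x\}$ and $\omega_1,\dots,\omega_d$ are algebraically independent over $\Q$, then $c_\bk\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u=\psi_\bk(0,\ep)$. As $\ep\downarrow0$, we have $u\to e_\bk$ and $E(\bk\cdot\omega,\ep)\to f(\bk\cdot\omega)$. For fixed $\bn\ne\bk$ and small $\ep$,
\[
u(\bn)=\frac{\ep}{E(\bk\cdot\omega,\ep)-f(\bn\cdot\omega)}\sum_{|\bm-\bn|=1}u(\bm).
\]
Start at $\bn=\bze$, apply this formula $|\bk|$ times, and divide by $\ep^{|\bk|}$. Only the paths that end at $\bk$ survive in the limit, which proves (1). In case (2), the sum \eqref{eq_ck} has a single term.

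In case (3), the $j$th denominator in \eqref{eq_ck} is $(\bk-\bn_j)\cdot\omega$ plus an integer. Keep these integers fixed and replace $\omega$ by a variable $\xi$. This gives a rational function of $\xi$ over $\Q$. At $\xi=t(\sgn k_1,\dots,\sgn k_d)$ we have $(\bk-\bn_j)\cdot\xi=tj$, so all terms are positive for large $t$. The rational function is therefore non-zero, and it cannot vanish at $\omega$.
\end{proof}

\section{Analytic perturbation theory}

\subsection{The setting}
The weight $W$ from \eqref{eq_dio} is submultiplicative and subexponential, and $\sum_\bn W(\bn)^{-1}<\infty$. For $s\ge0$, a sequence $u$, and a matrix $A$, define
\begin{gather*}
\|u\|_s:=\sum_\bn e^{s|\bn|}|u(\bn)|,\qquad \|u\|_{s,W}:=\|Wu\|_s,\\
\|A\|_{\cA_s}:=\sum_\bm e^{s|\bm|}\sup_\bk|A(\bk+\bm,\bk)|.
\end{gather*}
Let $\ell^1_s$ and $\cA_s$ be the spaces on which $\|\cdot\|_s$ and $\|\cdot\|_{\cA_s}$ are finite. Both norms on sequences are submultiplicative under convolution. The space $\cA_s$ is a unital Banach algebra, and $\|A\|_{\cA_s}$ bounds the norm of $A$ on $\ell^1_s$ and on $\ell^2$. The convolution operator $U_uw:=u*w$ satisfies $\|U_u\|_{\cA_s}=\|u\|_s$.

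\begin{defn}
A phase $a\in(0,1)$ is {\it regular} if there is a constant $C$ such that
\begin{equation}\label{eq_reg}
|f(y+\bm\cdot\omega)-f(a+\bm\cdot\omega)|\le CW(\bm)\|y-a\|_\T\quad\text{for all }y\in\R
\end{equation}
and all $\bm\in\Z^d$.
\end{defn}

\begin{lem}\label{lem_reg}
Almost every phase is regular. If $f$ is Lipschitz continuous on $[0,1)$ and $a=\{\bl\cdot\omega\}$, then \eqref{eq_reg} holds for all $\bm\ne-\bl$, with $C$ independent of $\bm$.
\end{lem}
\begin{proof}
Let $\nu$ be the total variation measure of $f$ on the circle, which is finite. Put $\nu^*(p):=\sup_{h>0}h^{-1}\nu([p-h,p+h])$. Then $|f(p+h)-f(p)|\le\nu^*(p)\|h\|_\T$. By the Hardy--Littlewood maximal inequality, the set $\{\nu^*>t\}$ has Lebesgue measure $O(1/t)$. Since $W^{-1}$ is summable, the Borel--Cantelli lemma gives $\sup_\bm\nu^*(a+\bm\cdot\omega)/W(\bm)<\infty$ for almost every $a$.

Now let $L$ be the Lipschitz constant of $f$ on $[0,1)$. Considering the cases $\|h\|_\T<\|p\|_\T$ and $\|h\|_\T\ge\|p\|_\T$ separately, we obtain $|f(p+h)-f(p)|\le L\|h\|_\T/\|p\|_\T$ for $p\notin\Z$. For $p=(\bl+\bm)\cdot\omega$ with $\bm\neq-\bl$, we have $\|p\|_\T^{-1}\le W(\bl)W(\bm)$.
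\end{proof}

We treat two cases at the same time.
\begin{itemize}
\item[(A)] The phase $a$ is regular, and $\cX$ is the space of all sequences.
\item[(B)] The function $f$ is Lipschitz continuous on $[0,1)$, $a=\{\bl\cdot\omega\}$ with $\bl\ne\bze$, and $\cX:=\{u\colon u(-\bl)=0\}$.
\end{itemize}
For the rest of this section, fix $\ep_*\in[0,\ep_0)$ such that $\psi_*:=\psi(a,\ep_*)$ belongs to $\cX$, and let $E_*:=E(a,\ep_*)$. Constants may depend on $f$, $\omega$, $a$, and $\ep_*$.

\subsection{The factorization}
Fix a phase $x$. Let $D$ be the bounded diagonal matrix with entries
\[
d_\bk:=E(x+\bk\cdot\omega,\ep_*)-E_*.
\]
By \eqref{eq_sep} and \eqref{eq_dio},
\begin{equation}\label{eq_d}
|d_\bk|\ge\|x+\bk\cdot\omega-a\|_\T,\qquad |d_\bk-d_\bn|\ge W(\bk-\bn)^{-1}\quad(\bk\ne\bn).
\end{equation}
For $u\in\cX$, define a matrix $M_u$, depending linearly on $u$, by
\[
M_u(\bk+\bm,\bk):=\begin{cases}
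\dfrac{f(x+(\bk+\bm)\cdot\omega)-f(a+\bm\cdot\omega)}{d_\bk}\,u(\bm),&d_\bk\ne0,\\[2mm]
u(\bm),&d_\bk=0.
\end{cases}
\]
In both cases (A) and (B), \eqref{eq_reg} and \eqref{eq_d} give
\begin{equation}\label{eq_M}
\|M_u\|_{\cA_s}\le C\|u\|_{s,W}.
\end{equation}
Let $\ep,z\in\C$, and let $L$ be a convolution with a finitely supported sequence. For $u\in\cX$ with $\|u\|_{0,W}<\infty$, we have
\begin{equation}\label{eq_fact}
(H(x,\ep)+L-z)U_u=U_r+M_uD,\qquad\text{where}\quad r:=(H(a,\ep)+L-z)u.
\end{equation}
Indeed, $\Delta$ and $L$ commute with translations, so the $(\bk+\bm,\bk)$ entry of the left hand side is
\[
r(\bm)+\bigl(f(x+(\bk+\bm)\cdot\omega)-f(a+\bm\cdot\omega)\bigr)u(\bm).
\]
If $d_\bk=0$, then $x+\bk\cdot\omega=a$ modulo $1$, and the second term vanishes.

Write $U_*:=U_{\psi_*}$ and $M_*:=M_{\psi_*}$. The matrix $M_*$ need not be close to the identity, because the constant in \eqref{eq_reg} may be large. Nevertheless, it is always invertible.

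\begin{lem}\label{lem_inv}
For every $x$, the matrix $M_*$ is invertible in $\cA_2$.
\end{lem}
\begin{proof}
Let $\Psi$ be the orthogonal matrix with columns $\psi_\bk(x,\ep_*)$, so that $H(x,\ep_*)-E_*=\Psi D\Psi^T$. By \eqref{eq_small}, each of $\Psi$, $\Psi^T$, and $U_*$ is within distance $1/10$ of $\one$ in $\cA_4$. Put
\[
Q:=\Psi^TU_*,\qquad N:=\Psi^TM_*.
\]
Then $\|Q-\one\|_{\cA_4}\le 1/4$, so $Q$ and its diagonal part $\Lambda$ are invertible in $\cA_4$. Also $N\in\cA_3$ by \eqref{eq_M}. The identity \eqref{eq_fact} with $L=0$ and $r=0$ becomes $DQ=ND$, that is,
\begin{equation}\label{eq_QN}
d_\bn Q(\bn,\bk)=N(\bn,\bk)d_\bk.
\end{equation}
The diagonal part of $N$ is also $\Lambda$. At indices with $d_\bk\ne0$, this follows from \eqref{eq_QN}. If $d_\bk=0$, then the $\bk$th columns of $U_*$ and $M_*$ coincide.

Define
\[
Z(\bn,\bk):=\frac{Q(\bn,\bk)-N(\bn,\bk)}{d_\bk-d_\bn}\quad(\bn\ne\bk),\qquad Z(\bk,\bk):=0.
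\]
By \eqref{eq_d}, $Z\in\cA_2$. By \eqref{eq_QN}, $Q=\Lambda+ZD$ and $N=\Lambda+DZ$. Since $\Lambda$ commutes with $D$,
\[
\Lambda^{-1}Q=\one+(\Lambda^{-1}Z)D,\qquad \Lambda^{-1}N=\one+D(\Lambda^{-1}Z).
\]
In a unital algebra, $\one+XY$ is invertible if and only if $\one+YX$ is. Hence $N$ is invertible in $\cA_2$, and so is $M_*=\Psi N$.
\end{proof}

\subsection{The Newton iteration}\label{sub_newton}
In this subsection, $x=a$. Then $d_\bze=0$, $M_ue_\bze=u$, and $|d_\bk|\ge W(\bk)^{-1}$ for $\bk\ne\bze$. Let $D^+$ be the diagonal matrix with entries $d_\bk^{-1}$ for $\bk\ne\bze$, and with entry $0$ at the origin. For $0<\sigma\le s$,
\begin{equation}\label{eq_loss}
\|D^+v\|_{s-\sigma,W}\le\Gamma(\sigma)\|v\|_s,\qquad \Gamma(\sigma):=\sup_\bn W(\bn)^2e^{-\sigma|\bn|}\le\exp(C\sigma^{-1/\mu}).
\end{equation}
By Lemma \ref{lem_inv} and \eqref{eq_M}, there is $\delta>0$ such that
\begin{equation}\label{eq_nbhd}
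\|M_u^{-1}\|_{\cA_s}\le C\quad\text{whenever}\quad 1\le s\le2,\quad u\in\cX,\quad\|u-\psi_*\|_{s,W}\le\delta.
\end{equation}

In case (B), the iteration must preserve the constraint $u(-\bl)=0$, and for this we add a counterterm. For $u$ as in \eqref{eq_nbhd}, define
\[
\ell_u(y):=(u*D^+M_u^{-1}y)(-\bl).
\]
By \eqref{eq_loss}, $\ell_u$ is a bounded functional on $\ell^1_1$. It depends holomorphically on $u\in\cX$ in the norm $\|\cdot\|_{1,W}$. The functional $\ell_{\psi_*}$ is non-zero, because $\ell_{\psi_*}(M_*De_{-\bl})=\psi_*(\bze)$. Since $U_*$ is invertible on $\ell^1_1$, the translates of $\psi_*$ span a dense subspace of $\ell^1_1$. We can therefore fix a lattice translation $S$ such that
\begin{equation}\label{eq_S}
\ell_{\psi_*}(S\psi_*)\ne0.
\end{equation}
After decreasing $\delta$, we have $|\ell_u(Su)|\ge C^{-1}$ for all $u$ in \eqref{eq_nbhd}. In case (A), put $S:=0$.

\begin{prop}\label{prop_newton}
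There exist a complex disc $B$ centered at $\ep_*$ and holomorphic functions $z,\lambda\colon B\to\C$ and $u\colon B\to\cX$, the latter with respect to $\|\cdot\|_{1,W}$, such that
\begin{equation}\label{eq_sol}
\bigl(H(a,\ep)+\lambda(\ep)S-z(\ep)\bigr)u(\ep)=0,\qquad (u,z,\lambda)(\ep_*)=(\psi_*,E_*,0).
\end{equation}
They are real for real $\ep$. In case {\rm(A)}, $\lambda\equiv0$.
\end{prop}
\begin{proof}
We first describe one step. Let $(u,z,\lambda)$ be an approximate solution, with $u$ as in \eqref{eq_nbhd} and with error $r:=(H(a,\ep)+\lambda S-z)u\in\ell^1_s$. Put $\lambda':=0$ in case (A), and $\lambda':=-\ell_u(r)/\ell_u(Su)$ in case (B). Define
\[
v:=-M_u^{-1}(r+\lambda'Su),\qquad z':=-v(\bze),\qquad w:=D^+v.
\]
The new approximation is $(u+u*w,\ z+z',\ \lambda+\lambda')$. In case (B), we have $(u*w)(-\bl)=-\ell_u(r+\lambda'Su)=0$, so the new vector lies in $\cX$.

Since $Dw=v+z'e_\bze$ and $M_ue_\bze=u$, we have $M_uDw=-r-\lambda'Su+z'u$. By \eqref{eq_fact} with $L=\lambda S$, the new error is
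\begin{align*}
r^{\rm new}&=r+(\lambda'S-z')u+r*w+M_uDw+\bigl((\lambda'S-z')u\bigr)*w\\
&=(r+\lambda'Su-z'u)*w.
\end{align*}
From \eqref{eq_nbhd}, we obtain $|\lambda'|+|z'|+\|v\|_s\le C\|r\|_s$. Then \eqref{eq_loss} gives
\begin{equation}\label{eq_step}
\begin{gathered}
\|u*w\|_{s-\sigma,W}+|z'|+|\lambda'|\le C_1\Gamma(\sigma)\|r\|_s,\\
\|r^{\rm new}\|_{s-\sigma}\le C_1\Gamma(\sigma)\|r\|_s^2,
\end{gathered}
\end{equation}
where $C_1\ge1$ does not depend on $s\in[1,2]$, $\sigma$, $\ep$, or the approximate solution.

We start the iteration from $(\psi_*,E_*,0)$, whose error is $r_0=(\ep-\ep_*)\Delta\psi_*$. Let $s_0=2$, $\sigma_j=\frac12(j+1)^{-2}$, and $s_{j+1}=s_j-\sigma_j$, so that $s_j>1$ for all $j$. Put $\beta_j:=\|r_j\|_{s_j}$ and $K_j:=C_1\Gamma(\sigma_j)\ge1$. By \eqref{eq_loss},
\[
K:=\prod_{j\ge0}K_j^{2^{-j-1}}<\infty.
\]
As long as \eqref{eq_nbhd} applies, we have $\beta_{j+1}\le K_j\beta_j^2$. Together with $K_j\le K^{2^{j+1}}$, this gives
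\[
\beta_j\le(K\beta_0)^{2^j},\qquad K_j\beta_j\le(K^3\beta_0)^{2^j}.
\]
Choose $B$ so small that $2K^3\beta_0\le\min(1,\delta)$ on $B$. By \eqref{eq_step}, the sizes of the corrections then add up to at most $2K^3\beta_0\le\delta$. By induction, the $j$th iterate satisfies the condition in \eqref{eq_nbhd} with $s=s_j$, so the iteration continues indefinitely.

Each iterate is holomorphic in $\ep$, is real for real $\ep$, and equals $(\psi_*,E_*,0)$ at $\ep_*$. The iterates converge uniformly on $B$, and the errors tend to zero. The limit has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{th_analytic}}
Let $a$ be regular and $\ep_*\in[0,\ep_0)$. Apply Proposition \ref{prop_newton} in case (A), and shrink $B$ so that $\|u(\ep)-e_\bze\|_0\le1/2$. For $\ep\in B\cap[0,\ep_0)$, Lemma \ref{lem_id}(1) gives
\[
E(a,\ep)=z(\ep),\qquad \psi(a,\ep)=\Bigl(\sum_\bn u(\ep;\bn)^2\Bigr)^{-1/2}u(\ep).
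\]
In view of Lemma \ref{lem_reg}, this proves the first claim.

Now let $x$ be arbitrary, and let $D$ and $M_u$ be the matrices associated with $x$. Put $A=A(\ep):=H(x,\ep)-z(\ep)$, $A_*:=A(\ep_*)$, and $u=u(\ep)$. By \eqref{eq_fact},
\[
AU_u=M_uD,\qquad A_*U_*=M_*D.
\]
For real $\eta\ne0$, let $X_\eta:=U_*^{-1}(A_*-i\eta)^{-1}$. Since $A_*$ is self-adjoint, $\|\eta X_\eta\|\le C$. By Lemma \ref{lem_inv}, the operator
\[
DX_\eta=M_*^{-1}A_*(A_*-i\eta)^{-1}
\]
is also bounded uniformly in $\eta$. We have
\[
(A-i\eta)U_uX_\eta=\one+(M_u-M_*)DX_\eta-i\eta(U_u-U_*)X_\eta.
\]
By \eqref{eq_M}, the last two terms have norm $O(|\ep-\ep_*|)$, uniformly in $\eta$. The operator $U_uX_\eta$ is invertible and has norm at most $C/|\eta|$. After shrinking $B$, we conclude that
\begin{equation}\label{eq_res}
\|(A(\ep)-i\eta)^{-1}\|\le C|\eta|^{-1}\quad\text{for all }\ep\in B,\ \eta\in\R\setminus\{0\}.
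\end{equation}
Consider
\[
F(\ep):=\frac2\pi\int_0^\infty A^2(A-i\eta)^{-1}(A+i\eta)^{-1}\,d\eta.
\]
The integrand is holomorphic in $\ep\in B$. By \eqref{eq_res}, its norm is $O(\eta^{-2})$. It also equals $\one-\eta^2(A-i\eta)^{-1}(A+i\eta)^{-1}$, so it is bounded. Both estimates are uniform on $B$, and hence $F$ is holomorphic on $B$. For real $\ep$, the spectral theorem gives $F(\ep)=|A(\ep)|$. \qed

\section{Cantor spectra outside a countable set of couplings}

\subsection{Dense gaps}
The following is a more precise form of Theorem \ref{th_main}(1).

\begin{thm}\label{th_arc}
Let $f$ be sawtooth-type, and let $J\subset(0,1)$ be a non-empty open interval. The couplings for which all gaps with $\{\bk\cdot\omega\}\in J$ are closed have no accumulation point in $[0,\ep_0)$.
\end{thm}
\begin{proof}
Choose regular phases $a<b$ in $J$. With $t_+:=(t+|t|)/2$, define
\[
m(\ep):=\bigl\langle\bigl(H(0,\ep)-E(a,\ep)\bigr)_+\bigl(E(b,\ep)-H(0,\ep)\bigr)_+e_\bze,\,e_\bze\bigr\rangle.
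\]
The proof of Theorem \ref{th_analytic} applies to every regular phase, so $m$ is analytic on $[0,\ep_0)$. Expanding in the eigenbasis, we obtain
\[
m(\ep)=\sum_{\bk\colon a<\{\bk\cdot\omega\}<b}\bigl(E(\bk\cdot\omega,\ep)-E(a,\ep)\bigr)\bigl(E(b,\ep)-E(\bk\cdot\omega,\ep)\bigr)\,g_\bk(\ep)^2.
\]
All coefficients of $g_\bk(\ep)^2$ are positive. Since $\omega_1$ is irrational, the sum contains a label $\bk=(n,0,\dots,0)$. By Lemma \ref{lem_lead}, $m(\ep)>0$ for small $\ep>0$. Hence the zeros of $m$ have no accumulation point in $[0,\ep_0)$. By Lemma \ref{lem_gap}, each coupling considered in the theorem is a zero of $m$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th_main}(1)$]
Apply Theorem \ref{th_arc} to all intervals $J$ with rational endpoints. The union of the resulting sets of couplings is at most countable. Outside this union, \eqref{eq_crit} shows that the spectrum is a Cantor set.
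\end{proof}

\subsection{Individual gaps}
The phase $\{\bl\cdot\omega\}$ is not regular, so Theorem \ref{th_analytic} does not apply to $g_\bl$. We use the counterterm $\lambda$ in its place.

\begin{lem}\label{lem_counter}
Let $f$ be Lipschitz continuous on $[0,1)$, let $\bl\ne\bze$, and suppose that $g_\bl(\ep_*)=0$. Let $(u,z,\lambda)$ be given by Proposition $\ref{prop_newton}$ in case {\rm(B)}. For all $\ep\in[0,\ep_0)$ sufficiently close to $\ep_*$,
\[
g_\bl(\ep)=0\iff\lambda(\ep)=0.
\]
\end{lem}
\begin{proof}
If $\lambda(\ep)=0$, then $u(\ep)$ is an eigenvector of $H(a,\ep)$ that is close to $\psi_*$ and vanishes at $-\bl$. By Lemma \ref{lem_id}(1), $g_\bl(\ep)=0$.

Conversely, suppose that $g_\bl(\ep)=0$, so that $\varphi:=\psi(a,\ep)\in\cX$. By Lemma \ref{lem_id}(2), $\|\varphi-\psi_*\|_{1,W}$ is small. We use the notation of Subsection \ref{sub_newton}, with the same $D$. By \eqref{eq_small}, we can write $u=\varphi*y$ with $y\in\ell^1_1$. Let $\zeta:=z(\ep)-E(a,\ep)$. Applying \eqref{eq_fact} to the eigenvector $\varphi$, and then using \eqref{eq_sol}, we obtain
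\[
M_\varphi Dy=(H(a,\ep)-E(a,\ep))u=\zeta u-\lambda Su.
\]
We have $(Dy)(\bze)=0$. Also $y=y(\bze)e_\bze+D^+Dy$ and $\varphi(-\bl)=u(-\bl)=0$, so $(\varphi*D^+Dy)(-\bl)=0$. These two relations say that
\[
\begin{pmatrix}(M_\varphi^{-1}u)(\bze)&(M_\varphi^{-1}Su)(\bze)\\ \ell_\varphi(u)&\ell_\varphi(Su)\end{pmatrix}\begin{pmatrix}\zeta\\-\lambda\end{pmatrix}=0.
\]
When $\varphi=u=\psi_*$, the first column of this matrix is $(1,0)^T$, because $M_*^{-1}\psi_*=e_\bze$. The determinant is then $\ell_{\psi_*}(S\psi_*)$, which is non-zero by \eqref{eq_S}. By continuity, the matrix is invertible for $\ep$ close to $\ep_*$, and hence $\lambda(\ep)=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th_dry}$]
Let $Y$ be the set of accumulation points in $[0,\ep_0)$ of the zeros of $g_\bk$. It is relatively closed, and $g_\bk=0$ on $Y$. Let $\ep_*\in Y$, and apply Lemma \ref{lem_counter} with $\bl=\bk$. The holomorphic function $\lambda$ has a non-isolated zero at $\ep_*$, so it vanishes identically. Hence $g_\bk$ vanishes near $\ep_*$, and $Y$ is relatively open. Thus $Y$ is either empty or all of $[0,\ep_0)$. By Lemma \ref{lem_gap}, these are the two alternatives in the theorem. The remaining claims follow from Lemma \ref{lem_lead}.
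\end{proof}

\begin{rem}\label{rem_generic}
Fix $\ep\in(0,\ep_0)$, and give the set of sawtooth-type functions the uniform metric, in which it is complete. The functions with $g_\bk(\ep)\ne0$ form an open set, by Lemma \ref{lem_id}(2).

This set is also dense. Indeed, $c_\bk$ is a non-zero rational function of finitely many values of $f$, so Lipschitz functions with $c_\bk\ne0$ are dense. Replacing such a function $f$ by $(1+t)f$ has the same effect on the eigenvectors as replacing $\ep$ by $\ep/(1+t)$. By Theorem \ref{th_dry}, the gap is then open for all small $t>0$. The Baire theorem now recovers \cite[Theorem 1.1]{KPS4} in the uniform topology.
\end{rem}

\section{The linear sawtooth}

In this section, $f(x)=\{x\}$. Until the proof of Theorem \ref{th_main}(2), we assume only that $\ep\in\R\setminus\{0\}$ and that $1,\omega_1,\dots,\omega_d$ are rationally independent. We omit $\ep$ from the notation and write $H:=H(0)$ and $\Lambda_R:=\{\bn\colon|\bn|\le R\}$.

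\begin{thm}\label{th_support}
If $I$ is a non-empty open interval contained in $\sigma(H)$, then $\one_I(H)e_\bze\ne0$.
\end{thm}

Let
\[
t(\bn):=1-\{\bn\cdot\omega\}\in(0,1].
\]
This is the phase shift that brings the site $\bn$ to the discontinuity of $f$. The function $t$ is injective. Linearity of $f$ enters through the identity
\begin{equation}\label{eq_lin}
A(c):=H(c)-c=H-\one_{\{\bn\colon t(\bn)\le c\}},\qquad 0\le c<1.
\end{equation}

\subsection{Unique continuation from a Bohr set}

\begin{prop}\label{prop_uc}
Let $E\in\C$ and $0<\delta<1$. Suppose that $u\colon\Z^d\to\C$ solves $Hu=Eu$, and that $u(\bn)=0$ whenever $t(\bn)\le\delta$. Then $u=0$.
\end{prop}

No growth condition is imposed on $u$. We first find one linear relation between the values of a solution by counting dimensions. Translates of this relation then push the zero set of $u$ around the circle.

\begin{proof}
{\it Step 1: a relation.} By equidistribution, the number of sites $\bs\in\Lambda_n$ with $t(\bs)\le\delta$ is at least a positive constant times $n^d$, for large $n$. The vectors $H^je_\bs$, with $\bs$ as above and $0\le j\le n$, are supported in $\Lambda_{2n}$. Their number is of order $n^{d+1}$, whereas $\#\Lambda_{2n}=O(n^d)$. For large $n$, they are therefore linearly dependent. Thus there exist a non-empty finite set $F\subset\{t\le\delta\}$ and non-zero polynomials $p_\bs$, $\bs\in F$, such that
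\begin{equation}\label{eq_rel}
\sum_{\bs\in F}p_\bs(H)e_\bs=0.
\end{equation}
Let $R:=\max_{\bs\in F}(|\bs|+\deg p_\bs)$. Let $\bs_0$ be the point of $F$ at which $t$ is largest, and put $t_0:=t(\bs_0)$. Choose $\eta>0$ such that
\begin{equation}\label{eq_eta}
t(\bn)>\eta\quad\text{for }\bn\in\Lambda_R,\qquad t(\bs)\le t_0-\eta\quad\text{for }\bs\in F\setminus\{\bs_0\}.
\end{equation}
For $0\le h\le\eta$, the potentials of $A(h)$ and $H$ agree on $\Lambda_R$, by \eqref{eq_lin}. Pair \eqref{eq_rel} with a sequence $v$, and move the powers of $H$ onto $v$ one at a time. For these $h$ and every $z\in\C$, this gives
\begin{equation}\label{eq_rel2}
(A(h)-z)v=0\ \text{ on }\Lambda_R\quad\Longrightarrow\quad\sum_{\bs\in F}p_\bs(z)v(\bs)=0.
\end{equation}

{\it Step 2: propagation.} Let $\mathcal P(b)$ be the statement that $u(\bn)=0$ for all but finitely many $\bn$ with $t(\bn)\le b$. We are given $\mathcal P(\delta)$. We claim that $\mathcal P(b)$ implies $\mathcal P(b+\eta)$ for $\delta\le b<1$.

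Put $c:=b-t_0+\eta$. Since $\eta<t_0\le\delta$, we have $0<c<b$. By \eqref{eq_lin} and $\mathcal P(b)$, the sequence $(A(c)-E)u$ is finitely supported. For a site $\bn$ with $b<t(\bn)\le b+\eta$, set
\[
\bq:=\bn-\bs_0,\qquad h:=b+\eta-t(\bn)\in[0,\eta),\qquad v:=u(\cdot+\bq).
\]
Then $c+\bq\cdot\omega=h$ modulo $1$. Consequently, for all but finitely many such $\bn$,
\[
(A(h)-z)v=0\ \text{ on }\Lambda_R,\qquad\text{where}\quad z:=E+c-h.
\]

Let $\bs\in F\setminus\{\bs_0\}$. Modulo $1$, the number $t(\bs+\bq)$ equals $t(\bs)+c-h$. By \eqref{eq_eta}, the latter lies in $(0,b]$, so the two numbers are equal. Thus $\mathcal P(b)$ gives $v(\bs)=0$ for all but finitely many $\bn$. For all but finitely many $\bn$, the relation \eqref{eq_rel2} therefore reduces to
\[
p_{\bs_0}(E+c-h)\,u(\bn)=0.
\]
Different sites $\bn$ give different values of $h$, and $p_{\bs_0}$ has finitely many roots. This proves $\mathcal P(b+\eta)$.

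{\it Step 3: conclusion.} The number $\eta$ does not depend on $b$. After finitely many applications of Step 2, we find that $u$ is finitely supported. Suppose that $u\ne0$, and let $\bn$ be a point of its support with the largest first coordinate. The equation at $\bn+(1,0,\dots,0)$ reads $\ep u(\bn)=0$, which is a contradiction.
\end{proof}

\subsection{From one site to a Bohr set}

\begin{proof}[Proof of Theorem $\ref{th_support}$]
Suppose that $\one_I(H)e_\bze=0$. Let $\cK$ be the cyclic subspace of $H$ generated by $e_\bze$. It reduces both $H$ and $H+P_\bze$, and these operators agree on $\cK^\perp$. The restriction of $H$ to $\cK$ has no spectrum in $I$. Hence the restriction of $H+P_\bze$ to $\cK$ has only isolated eigenvalues in $I$. After replacing $I$ by a subinterval, we may assume that there are none. Then
\begin{equation}\label{eq_chi0}
\chi(H)e_\bze=0,\qquad\chi(H+P_\bze)=\chi(H)\qquad\text{for all }\chi\in C_c(I).
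\end{equation}

Choose a non-empty open interval $I'$ and $\delta\in(0,1)$ with $I'+[0,\delta]\subset I$, and let $\chi\in C_c^\infty(I')$. Suppose that $c=t(\bn)\le\delta$. Then $H(c)$ is conjugate to $H$ by the translation that takes $\bze$ to $\bn$. Applying \eqref{eq_chi0} to $\chi(\cdot-c)$, we obtain
\begin{equation}\label{eq_chin}
\chi(A(c))e_\bn=0,\qquad\chi(A(c)+P_\bn)=\chi(A(c)).
\end{equation}

We claim that
\begin{equation}\label{eq_const}
\chi(A(c))=\chi(H)\qquad\text{for all }0\le c\le\delta.
\end{equation}
Fix $c$ and $\bm\in\Z^d$, and let $R\ge2|\bm|$ be large. All the operators below have spectra in a fixed compact interval. On this interval, $\chi$ can be approximated by a polynomial of degree at most $R/2$ with error $O(R^{-d-1})$. Therefore, if two of these operators $A'$ and $A''$ have the same potential on $\Lambda_R$, then
\begin{equation}\label{eq_local}
\|(\chi(A')-\chi(A''))e_\bm\|=O(R^{-d-1}).
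\end{equation}
Let $\bn_1,\dots,\bn_N$ be the sites of $\Lambda_R$ with $t\le c$, ordered so that $c_i:=t(\bn_i)$ increases, and let $c_0:=0$. By \eqref{eq_lin}, the operators $A(c_{i-1})$ and $A(c_i)+P_{\bn_i}$ have the same potential on $\Lambda_R$. The same is true of $A(c_N)$ and $A(c)$. Since $N=O(R^d)$, \eqref{eq_chin} and \eqref{eq_local} give
\[
\|(\chi(A(c))-\chi(H))e_\bm\|=O(R^{-1}).
\]
Letting $R\to\infty$ proves \eqref{eq_const}. Combining it with the first identity in \eqref{eq_chin}, and using that $\chi\in C_c^\infty(I')$ is arbitrary, we obtain
\begin{equation}\label{eq_bohr}
\one_{I'}(H)e_\bn=0\qquad\text{whenever }t(\bn)\le\delta.
\end{equation}

Since $I'\subset\sigma(H)$, there is a site $\bm$ with $\one_{I'}(H)e_\bm\ne0$. The measures $\nu_\bn(\Omega):=\langle\one_\Omega(H)e_\bm,e_\bn\rangle$ are absolutely continuous with respect to $\nu_\bm$. Put
\[
u_E(\bn):=\frac{d\nu_\bn}{d\nu_\bm}(E).
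\]
We have $\langle\one_\Omega(H)e_\bm,He_\bn\rangle=\int_\Omega E\,d\nu_\bn(E)$ for all Borel sets $\Omega$. Hence, for $\nu_\bm$-almost every $E$, the sequence $u_E$ solves $Hu_E=Eu_E$ and satisfies $u_E(\bm)=1$. By \eqref{eq_bohr}, it vanishes on $\{t\le\delta\}$ for $\nu_\bm$-almost every $E\in I'$. Since $\nu_\bm(I')>0$, this contradicts Proposition \ref{prop_uc}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th_main}(2)$]
Let $0<\ep<\ep_0$, and suppose that the spectrum is not a Cantor set. By \eqref{eq_crit}, there is a non-empty open interval $J\subset(0,1)$ such that $g_\bk(\ep)=0$ whenever $\{\bk\cdot\omega\}\in J$. By Lemma \ref{lem_gap}, $E(\cdot,\ep)$ is continuous on $J$. Hence $I:=E(J,\ep)$ is an open interval contained in $\sigma(H)$. Every eigenvector of $H$ with eigenvalue in $I$ vanishes at the origin, so $\one_I(H)e_\bze=0$. This contradicts Theorem \ref{th_support}.
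\end{proof}

\begin{rem}\label{rem_open}
For any sawtooth-type $f$ and $0<\ep<\ep_0$, an interval $I$ in the spectrum gives $\one_I(H)e_\bze=0$. This is information about a single site. The identity \eqref{eq_lin} is what transfers it to a set of sites of positive density. The same identity lets one relation serve at all phases in Proposition \ref{prop_uc}. We have no substitute for \eqref{eq_lin} when $f$ is non-linear, and it remains open whether the exceptional set in Theorem \ref{th_main}(1) can be non-empty for $d\ge2$.
\end{rem}

\end{document}
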